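\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fv}{\mathfrak v}
\newcommand{\db}{\overline\partial}
\newcommand{\oM}{\overline M}
\newcommand{\hX}{\widehat X}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

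\begin{document}

\title[Quantization and singular reduction]{$G$-invariant Bergman kernel and quantization commutes with singular reduction on complex manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act holomorphically on a complex manifold with boundary. We impose a condition on the Levi form only along the zero level of the moment map, and we allow arbitrary stabilizers and singularities there. We prove that the Guillemin--Sternberg map is an isomorphism at every Sobolev order, provided that the reduced boundary has dimension at least three. The loss of derivatives is determined by the codimension of the zero level, which may differ from $\dim G$. We also obtain a two-sided estimate for the $G$-invariant Bergman kernel which is uniform across the singular strata.
\end{abstract}

\maketitle

\section{Introduction}

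The singularities of the Bergman kernel of a strongly pseudoconvex domain were determined by Fefferman~\cite{Fef} and by Boutet de Monvel and Sj\"ostrand~\cite{BS}. Hsiao, Huang, Li and Shao~\cite{HHLS} found that, for functions invariant under a compact group $G$, the Levi form matters only along the zero level of the moment map. They expanded the $G$-invariant Bergman kernel and proved that the Guillemin--Sternberg map is Fredholm. Their theorems require a free action on the zero level, and at the end of their introduction they raise the question of singular reduction. Two circle actions on the unit ball show that the statements themselves must then change.

\smallskip\noindent\textbf{(1)} Let $S^1$ rotate the first $j$ coordinates of $\C^n$, where $1\le j\le n-2$. The reduced space is the ball of $\C^{n-j}$. Restriction of invariant holomorphic functions to it loses $j/2$ derivatives, whereas the loss for a free action is $\frac14\dim G$.

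\smallskip\noindent\textbf{(2)} Let $S^1$ act on $\C^3$ with weights $(1,-1,0)$. The zero level $\{|z_1|=|z_2|\}\cap S^5$ is singular along a circle. Take $f=(z_1z_2)^iz_3^j$ and $k=2i+j+1$, and divide the integral of $|f|^2$ over the reduced boundary by its integral over $S^5$. If we use the contact volume of the reduced boundary, beta integrals give a ratio comparable to $k/\sqrt{i+1}$, which corresponds to no Sobolev order. If we use the Hausdorff measure of the zero level, the ratio is comparable to $\sqrt k$.

\smallskip
We now state our results. Let $M$ be a connected, relatively compact open set with smooth boundary $X$ in a complex manifold $M'$ of dimension $n\ge2$. Let a compact Lie group $G$ of dimension $d$ act holomorphically on $M'$ and preserve $M$. Fix an invariant Hermitian metric and an invariant defining function $\rho$, with $M=\{\rho<0\}$. We use the same letter for $\xi\in\fg$ and for the vector field it induces. Put $\omega_0=-d\rho\circ J$. The moment map $\mu:M'\to\fg^*$ has the components $\mu^\xi=\omega_0(\xi)$. The following is assumed throughout.

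\begin{ass}\label{ass}
We have $\mu^{-1}(0)\cap X=\hX\cup\widetilde X$ with $\hX\neq\emptyset$. The Levi form is positive definite at each point of $\hX$ and has at least two negative eigenvalues at each point of $\widetilde X$.
\end{ass}

Let $\cO(M)^G$ be the algebra of invariant holomorphic functions. Put $H^0(\oM)^G_s=\cO(M)^G\cap W^s(\oM)$ and $H^0(\oM)^G_\infty=\cO(M)^G\cap C^\infty(\oM)$. Let $B_G$ be the orthogonal projection of $L^2(M)$ onto $H^0(\oM)^G_0$. Writing $|\cdot|$ for the Haar probability measure, set
\[
\fv(z,t)=\big|\{g\in G;\ \dist(gz,z)^2\le t\}\big|.
\]

\begin{theorem}\label{t-kernel}
{\rm(i)} If $\tau\in C^\infty(\oM)$ vanishes near $\hX$, then $\tau B_G$ and $B_G\tau$ have kernels in $C^\infty(\oM\times\oM)$.

{\rm(ii)} Each $p\in\hX$ has an invariant neighborhood $O$ such that
\[
B_G(z,w)\equiv\int_G\int_0^\infty e^{it\phi(z,gw)}b(z,gw,t)\,dt\,dg\mod C^\infty\big((O\times O)\cap(\oM\times\oM)\big),
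\]
where $\phi$ and $b$ are the Boutet de Monvel--Sj\"ostrand phase and symbol, of order $n$, of a strongly pseudoconvex domain that coincides with $M$ in $O$.

{\rm(iii)} With $t(z)=|\rho(z)|+\dist(z,\hX)^2$ we have, uniformly for $z\in M$,
\[
B_G(z,z)\asymp t(z)^{-n-1}\,\fv(z,t(z)).
\]
\end{theorem}

For a free action $\fv\asymp t^{d/2}$, in agreement with \cite[Theorem 1.2]{HHLS}. Parts (i) and (ii) adapt known localization arguments, and the new point is (iii). On circle bundles, Galasso~\cite{Gal} recently computed scaling limits of the equivariant Szeg\H{o} kernel at a fixed singular point. Estimate (iii) is less precise at such a point, but it remains valid as $z$ moves between the strata.

Before turning to quantization we recall earlier work. For compact K\"ahler manifolds, the principle that quantization commutes with reduction is due to Guillemin and Sternberg~\cite{GS}. Sjamaar~\cite{Sj} extended it to singular quotients; see \cite{MS} for the symplectic version and \cite{MZ,Li,Gal} for the behavior of norms. For CR manifolds the quantum spaces are infinite dimensional. Hsiao, Ma and Marinescu~\cite{HMM} proved that the Guillemin--Sternberg map is then Fredholm, and \cite[Theorems 1.3 and 1.4]{HHLS} are the corresponding results for manifolds with boundary. Orbifold reductions are considered in \cite{GH}. The strongest result known to us is that of Hsiao, Huang, Ma and Marinescu~\cite{HHMM}: the CR map is an isomorphism if the action on the zero level is free, the reduction has dimension at least three, and $\db_b$ has closed range on it. For boundaries we remove both the freeness and the closed range hypothesis. Abstract CR manifolds are not treated here.

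Put $\hX_G=\hX/G$. We shall see that $\hX$ has locally constant codimension $\kappa$ in $X$. Let $\nu$ be its Hausdorff measure of dimension $2n-1-\kappa$, and let $C^\infty(\hX)$ be the space of restrictions of smooth functions on $X$. As is usual for singular sets~\cite{JW}, we put $W^0(\hX)=L^2(\nu)$ and, for $s>0$,
\[
W^s(\hX)=W^{s+\kappa/2}(X)\big|_{\hX}\ \text{ with the quotient norm},\qquad W^{-s}(\hX)=W^s(\hX)^*,
\]
the duality being that of $L^2(\nu)$. For smooth $\hX$ these are the ordinary Sobolev spaces.

The points of $\hX$ near which the orbit type is constant on $\hX$ form a dense open set, whose quotient is a CR manifold. Let $H^0_b(\hX_G)_\infty$ be the algebra of invariant elements of $C^\infty(\hX)$ which are CR on this manifold, and let $H^0_b(\hX_G)_s$ be its closure in $W^s(\hX)$. Our main result is the following.

\begin{theorem}\label{t-main}
Suppose that $\dim_\R\hX_G\ge3$. Then $\hX_G$ is connected, so that $\kappa$ is constant, and restriction is an isomorphism of algebras
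\[
\tilde\sigma_G:H^0(\oM)^G_\infty\longrightarrow H^0_b(\hX_G)_\infty .
\]
For every $s\in\R$ it extends by density to a bounded operator with bounded inverse
\[
\tilde\sigma_{G,s}:H^0(\oM)^G_s\longrightarrow H^0_b(\hX_G)_{s-\frac\kappa4-\frac12}.
\]
\end{theorem}

The dimension hypothesis cannot be dropped, since on a circle every function is CR. For a free action $\kappa=d$, and the target is the space of all CR distributions of the given order (Remark~\ref{r-smooth}).

Near $\hX$ the set $\mu^{-1}(0)\cap M$ is a collar $Z^+=\hX\times(0,b)$, whose second coordinate $r$ is comparable to $|\rho|$. Give it the measure $d\lambda=d\nu\,dr$. Let $M_G$ be the component of $(\mu^{-1}(0)\cap M)/G$ that contains $Z^+/G$. Let $\cO(M_G)$ be the algebra of germs of invariant holomorphic functions along the preimage of $M_G$. Where $\rho$ is strictly plurisubharmonic, and in the setting of \cite{HHLS}, these germs are the holomorphic functions of the reduced complex space. Let $H^0(\oM_G)_s$ consist of the $h\in\cO(M_G)$ with
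\begin{equation}\label{e-MG}
\|h\|_{s,M_G}^2:=\sum_{j=0}^l\int_{Z^+}|\partial_r^jh|^2r^{2(l-s)}d\lambda<\infty,
\end{equation}
where $l$ is any sufficiently large integer. In the setting of \cite{HHLS} there is no other component, and \eqref{e-MG} is equivalent to the usual Sobolev norm (Remark~\ref{r-smooth}).

\begin{theorem}\label{t-int}
Suppose that $\dim_\R\hX_G\ge3$. Then restriction $\sigma_G:\cO(M)^G\to\cO(M_G)$ is an isomorphism of algebras. For every $s\in\R$ it maps $H^0(\oM)^G_s$ onto $H^0(\oM_G)_{s-\kappa/4}$, with equivalence of norms.
\end{theorem}

Part (i) of the next statement answers the question of \cite{HHLS} whether their Theorem 1.5 holds for singular reductions. It needs no transversality condition and has no exceptional representations.

\begin{corollary}\label{cor}
{\rm(i)} Suppose that $\dim_\R\hX_G\ge3$, and let a compact group $G'$ act holomorphically on $M'$, commuting with $G$ and preserving $\rho$. For every irreducible representation of $G'$, the isotypic parts of $H^0(\oM)^G_\infty$, of $H^0_b(\hX_G)_\infty$ and of $\bigcap_sH^0(\oM_G)_s$ are isomorphic.

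{\rm(ii)} Let $L$ be a $G$-equivariant Hermitian holomorphic line bundle on a compact connected complex manifold $N$. Suppose that $L$ is positive along the zero level $Y\ne\emptyset$ of its moment map and that $N_G=Y/G$ has positive dimension. Then $H^0(N,L^k)^G\to H^0(N_G,L_G^k)$ is bijective for all $k\ge0$. For the Hausdorff measure on $Y$ we have, uniformly in $k$,
\[
\int_Y|u|^2\asymp(k+1)^{\frac12\operatorname{codim}Y}\int_N|u|^2,\qquad u\in H^0(N,L^k)^G.
\]
\end{corollary}

The proofs in \cite{HMM,HHLS,HHMM} rest on stationary phase over $G$, which degenerates when stabilizers jump. We replace it by a quantitative form of the Kempf--Ness theorem (Proposition~\ref{p-descent}). This gives a mean value inequality on the singular zero level (Lemma~\ref{l-mean}), from which the Sobolev estimates follow. To eliminate a finite dimensional kernel and cokernel we use the multiplicativity and conductor arguments of \cite{HHMM}; a related argument appears in \cite{Gal}.

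\section{Preliminaries}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with a uniform constant, and $A\asymp B$ if also $B\lesssim A$. The space $W^a(\oM)$ consists of the restrictions of elements of $W^a(M')$, and $\|\cdot\|_a$ is its norm. The symbol $\nabla^{\le l}f$ stands for all derivatives of order at most $l$, and $\Pi$ is the average over $G$. A holomorphic function is called $\fg$-invariant if $\xi f=0$ for all $\xi\in\fg$. In that case $(J\xi)f=i\xi f=0$ as well.

For $f$ holomorphic on $M$ we have
\begin{align}
\|f\|_a^2&\asymp\int_M|\nabla^{\le l}f|^2|\rho|^{2(l-a)},&& a\in\R,\ l\in\mathbb N_0,\ l>a,\label{e-S1}\\
|(f\,|\,v)_M|&\lesssim\|f\|_{-a}\|v\|_a,&& a\ge0,\ f\in L^2(M),\ v\in W^a(\oM).\label{e-S2}
\end{align}
In \eqref{e-S1} each side is finite if the other is. These are standard local facts about harmonic functions on smoothly bounded domains; see \cite{Lig,Boas,Eng}.

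\subsection{The reduction near the boundary}\label{s-red}
The sets $\hX$ and $\widetilde X$ are compact and disjoint. Replacing $\rho$ by $e^{C\rho}-1$ does not change $\mu^{-1}(0)$, so we may assume that $\rho$ is strictly plurisubharmonic on an invariant neighborhood $U$ of $\hX$. On $U$ we use the K\"ahler metric $d\omega_0(\cdot,J\cdot)$. Then
\begin{equation}\label{e-id}
(J\xi)\rho=-\mu^\xi,\qquad\omega_0(J\xi)=0,\qquad\grad\mu^\xi=-J\xi.
\end{equation}
Hence $d\mu(\grad\rho)=\mu$ and $d\mu(J\grad\rho)=0$, so the flows of both fields preserve $Z:=\mu^{-1}(0)\cap U$. Put $r=-\rho$, $\partial_r=-\grad\rho/|\grad\rho|^2$ and $T=-J\partial_r$. After shrinking $U$, the flow of $\partial_r$ gives
\[
Z=\hX\times(-b_0,b_0),\qquad Q:=Z/G=\hX_G\times(-b_0,b_0).
\]
We take $0<b<b_0$ and put $Q^+=Z^+/G$. The number $b$ may be decreased at will. Near a point of $\hX$ choose coordinates $(y,\theta)\in\R^{2n-2}\times\R$ on $X$ with $T|_X=\partial_\theta$. Then, for some set $Y'\subset\R^{2n-2}$,
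\begin{equation}\label{e-box}
Z=\{(y,\theta,r);\ y\in Y'\}.
\end{equation}

Let $p\in Z$ have stabilizer $H$, and write $\fg=\mathfrak h\oplus\fm$ orthogonally for an invariant inner product. Let $V$ be the orthogonal complement of $\fg p\oplus J\fg p$ in $T_pU$. It is a unitary $H$-module, with quadratic moment map $\mu_V$ and zero level $Z_V$. We use three known results, which hold for any Hamiltonian action of $G$ by K\"ahler isometries.

\begin{itemize}
\item[(R1)] \emph{Normal form} (see \cite{SL}). A neighborhood of $Gp$ is equivariantly symplectomorphic to a neighborhood of the zero section of $G\times_H(\fm^*\times V)$, with $\mu[g,\eta,v]=\mathrm{Ad}^*_g(\eta+\mu_V(v))$. The differential at $p$ identifies $\fm$, $\fm^*$, $V$ with $\fg p$, $J\fg p$, $V$.
\item[(R2)] \emph{Holomorphic slice} \cite{Sj,HL,HS}. A neighborhood of $Gp$ is equivariantly biholomorphic to a neighborhood of $G/H$ in $G^\C\times_{H^\C}V$, the fiber through $p$ being tangent to $V$.
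\item[(R3)] \emph{Complex structure} (\cite[Theorems 1 and 2]{HS}, \cite{Sj,HL}). The restrictions of local invariant holomorphic functions make $Q$ a normal complex space. The projection $Z\to Q$ extends to an invariant holomorphic map near each orbit. Let $Z_\reg$ be the set of points near which the orbit type is constant on $Z$. Then $Z_\reg/G$ is a K\"ahler manifold, and its complement $\Sigma$ is a nowhere dense analytic subset of $Q$.
\end{itemize}
In our case $\rho$ descends to a K\"ahler potential on $Q\setminus\Sigma$.

\begin{lemma}\label{l-peak}
Let $p\in Z$. Near $Gp$ there are an invariant holomorphic vector field $\Xi$ with $\re\Xi\rho<0$ and an invariant holomorphic function $\phi_p$ with $\phi_p(p)=0$ such that
\begin{equation}\label{e-peak}
\psi_p:=\rho-\rho(p)-\re\phi_p\asymp\dist(\cdot,Gp)^2.
\end{equation}
\end{lemma}

\begin{proof}
We use (R2). The vector $-\grad\rho(p)$ lies in $V^H$, and translation along it defines $\Xi$. The Levi polynomial of $\rho|_V$ at $0$ is $H$-invariant, so it extends to a $G^\C$-invariant function $\phi_p$. By \eqref{e-id}, $p$ is a critical point of $\psi_p$, and
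\[
\operatorname{Hess}\psi_p(J\xi,\cdot)=-d\mu^\xi=\langle J\xi,\cdot\rangle\quad\text{at }p.
\]
The Hessian on $V$ is the Levi form. It is therefore positive definite on $J\fg p\oplus V$.
\end{proof}

\section{The geometry of the zero level}

In the next lemma $U$ is any K\"ahler manifold with a holomorphic Hamiltonian action of a compact group, with the sign convention $\grad\mu^\xi=-J\xi$. Put $\delta=\dist(\cdot,Z)$. A \emph{$C$-descent at scale $t$} is a path $\gamma$ of duration at most $C$ and length at most $Ct$ such that
\begin{equation}\label{e-desc}
\gamma'(s)=J\xi_s(\gamma(s)),\qquad\mu^{\xi_s}(\gamma(s))\ge C^{-1}t\,\big(|\gamma'(s)|+t\big),
\end{equation}
where $s\mapsto\xi_s$ is a piecewise constant family of unit vectors in $\fg$.

\begin{lemma}\label{l-geom}
Let $p\in Z$ and $\eps>0$. There are a neighborhood $O$ of $p$ and constants $C,t_0>0$ with the following properties.

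{\rm(a)} For some integer $k$ we have $\mathcal H^k(Z\cap B(q,t))\asymp t^k$ for $q\in Z\cap O$ and $t<t_0$. Moreover $(Z\setminus Z_\reg)\cap O$ is $\mathcal H^k$-null, and $Z_\reg/G$ has finite volume near $[p]$.

{\rm(b)} For $q\in Z\cap O$ and $0<u<t_0$ there are $u'\in[u,Cu]$ and $q'\in Z$ such that $\dist(q,q')\le\eps u'$ and
\[
Gq'\cap B(q',u'/\eps)\subset\{\exp(\xi)q';\ |\xi|\le\eps\}.
\]

{\rm(c)} Each $z\in O\setminus Z$ is joined by a $C$-descent at scale $\delta(z)$ to a point $z'$ with $\delta(z')=\delta(z)/2$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the stabilizer $H$, and then on its number of components. Write $V=V^H\oplus V_1$, so that $Z_V=V^H\times Z_1$ for a cone $Z_1\subset V_1$. Unit vectors of $V_1$ have stabilizers smaller than $H$. Thus the lemma holds for the $H$-manifold $V_1$ at every point of the link of $Z_1$. In the coordinates $(\alpha,\eta,v)\mapsto[\exp\alpha,\eta,v]$ of (R1), with $\alpha\in\fm$, the group $H$ acts linearly and $Z=\{\eta=0,\ v\in Z_V\}$.

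(a) Since $Z$ is a locally finite union of submanifolds and locally a product of $Z_1$ with a vector space, it suffices to treat $Z_1\ne\{0\}$. Its link is a circle bundle over the zero level in $\mathbb P(V_1)$, which is connected~\cite{Kir}. So the exponent $k\ge1$ given by induction is the same along the whole link.

By homogeneity the estimate holds for $t\le c|q|$. Summation over dyadic shells gives $\mathcal H^k(Z_1\cap B(0,t))=c't^k$ with $0<c'<\infty$. For $t>c|q|$ the ball $B(q,t)$ lies in $B(0,C t)$ and contains $B(q,c|q|)$. If $t\ge2|q|$ it also contains $B(0,t/2)$. This proves the estimate. The other two assertions follow by the same summation over shells.

(b) We first prove the statement on $V$, for all $v=(v_0,v_1)\in Z_V$ and all $u>0$. By induction, compactness of the link and homogeneity, it holds when $u<c|v_1|$, where $c<1$ depends on $\eps$. Otherwise take the fixed point $v'=(v_0,0)$ and $u'=u/(c\eps)$; we may assume $\eps<1$.

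Now let $q=(0,0,v)$, as we may by invariance. Apply the statement on $V$ with a small multiple of $\eps$, and put $q'=(0,0,v')$. A point of $Gq'\cap B(q',u'/\eps)$ has the form $(\alpha,0,hv')$ with $|\alpha|+|hv'-v'|\lesssim u'/\eps$. Hence it equals $\exp(\alpha)\exp(\xi)q'$, where $|\alpha|$ and $|\xi|$ are much smaller than $\eps$ if $t_0$ is small. This gives (b).

(c) Again we begin with $V$. Let $v\in V_1\setminus Z_1$. Consider the points reached from $v$ by paths $\gamma'=J\xi_s(\gamma)$ along which $\mu_V^{\xi_s}$ has a positive lower bound. The norm decreases along such paths. Take a sequence of reachable points that minimizes the norm. Its limit points lie in $Z_1$, because near any other point the norm can be decreased by a fixed amount. So some such path divides the distance to $Z_1$ by at least four. The same $\xi_s$ give (c) for all starting points near $v$. Together with the induction hypothesis, compactness of the unit sphere and homogeneity, this proves (c) on all of $V$ with one constant.

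On $U$ put $\ell=|\eta|+\dist(v,Z_V)$, so that $\ell\asymp\delta$. It is enough to find, from each $z$, a descent at scale $\ell(z)$ which multiplies $\ell$ by at most a fixed factor less than $1$. We can then concatenate boundedly many of these and stop when $\delta$ first equals $\delta(z)/2$. By invariance let $z=(0,\eta,v)$ with $|\eta|+|v|\le\eps_0$, where $\eps_0$ is a small constant. Put $t=\dist(v,Z_V)$.

Suppose that $|\eta|\le\eps_0t$. Let $\gamma_0=(0,0,v(s))$ be the descent from $v$ in $V$, so that $\gamma_0'=J_p\xi_s\gamma_0$ with $\xi_s\in\mathfrak h$. Let $\gamma$ solve $\gamma'=J_\gamma\xi_s\gamma$ with $\gamma(0)=z$. Since $J_\gamma-J_p=O(\eps_0)$,
\[
|\gamma'-\gamma_0'|\lesssim|\gamma-\gamma_0|+\eps_0|\gamma_0'|.
\]
Gronwall's inequality gives $|\gamma-\gamma_0|\lesssim\eps_0t$. On the segment from $\gamma_0(s)$ to $\gamma(s)$ we have $|d\mu^{\xi_s}|=|\xi_s(\cdot)|\lesssim|\gamma_0'(s)|+t$. Therefore
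\[
|\mu^{\xi_s}(\gamma)-\mu^{\xi_s}(\gamma_0)|\lesssim\eps_0t\,(|\gamma_0'|+t).
\]
For small $\eps_0$ it follows that $\gamma$ is a descent at scale $t\asymp\ell(z)$, and $\ell\le3t/4$ at its endpoint.

Suppose that $|\eta|>\eps_0t$. Choose a unit vector $\xi\in\fm$ with $J\xi(p)=(0,-\beta\eta/|\eta|,0)$, where $\beta\asymp1$. From $d\mu^\xi(J\xi)=-|\xi(p)|^2$ at $p$ we get $\eta(\xi)\gtrsim|\eta|$. Follow $J\xi$ for the time $|\eta|/(2\beta)$. Then
\[
\gamma(s)=\big(0,(1-\beta s/|\eta|)\eta,v\big)+O(\eps_0|\eta|).
\]
Thus $\mu^\xi(\gamma)\gtrsim|\eta|\gtrsim\eps_0\ell(z)$, and $\ell$ decreases by at least $|\eta|/4$. This is the required descent.
\end{proof}

We return to the setting of Section~\ref{s-red}. By (a), the codimension $\kappa$ is locally constant. In a chart put
\[
\varrho(z,w)=|w-z|^2+|\partial\rho_z(w-z)|,\qquad P(z,t)=\{w;\ \varrho(z,w)<t\}.
\]
This is the usual quasi-distance, and different smooth charts give comparable functions. In holomorphic coordinates $P(z,t)$ is comparable to a polydisc with radii $t,\sqrt t,\dots,\sqrt t$. Its volume is comparable to $t^{n+1}$, and $\rho$ varies by $O(t)$ on it.

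The next statement is a quantitative local form of the theorem of Kempf and Ness~\cite{KN}.

\begin{proposition}\label{p-descent}
Every $z$ close to a given compact subset of $Z$ is joined to a point $z^*\in Z$ by a path along which $\rho$ decreases and all $\fg$-invariant holomorphic functions are constant. The points $w$ of the path satisfy $\varrho(z,w)\lesssim\delta(z)^2$, and
\begin{equation}\label{e-drop}
\rho(z)-\rho(z^*)\asymp\delta(z)^2.
\end{equation}
\end{proposition}

\begin{proof}
If $z\in Z$, put $z^*=z$. Otherwise concatenate the descents of Lemma~\ref{l-geom}(c) at the scales $t=2^{-j}\delta(z)$. The total length is $O(\delta(z))$, so the path converges to some $z^*\in Z$.

The piece at scale $t$ stays within $O(t)$ of $Z$, where $\mu$ vanishes. Since $|d\mu^\xi|=|\xi(\cdot)|$, we have $\mu^{\xi_s}(\gamma)\lesssim t(|\gamma'|+t)$ on it. Its length is at least $t/2$. By \eqref{e-id} and \eqref{e-desc}, $\rho$ drops on this piece by an amount comparable to $t^2$. This proves \eqref{e-drop}. Finally $\omega_0(\gamma')=0$, so
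\[
\int|\partial\rho(\gamma')|=\tfrac12\int|d\rho(\gamma')|\lesssim\delta(z)^2.
\]
Replacing $\partial\rho_\gamma$ by $\partial\rho_z$ changes the integral by $O(\delta(z)^2)$, which gives the bound for $\varrho$.
\end{proof}

We record two consequences. First, an invariant holomorphic function which vanishes on an open piece of $Z$ vanishes near that piece in $M'$. Second, the local extensions in (R3) all send $z$ to $[z^*]$. They therefore define one invariant holomorphic map $\pi$ from a neighborhood of $\hX$ to $Q$, and
\begin{equation}\label{e-pi}
r(\pi(z))\ge r(z)+c\,\delta(z)^2.
\end{equation}

\section{$G$-invariant $\db$-Neumann problem}

\begin{lemma}\label{l-away}
Every $f\in\cO(M)^G$ extends holomorphically across $X\setminus\hX$. If $\tau\in C^\infty(\oM)$ vanishes near $\hX$, then $\|\tau f\|_{C^k(\oM)}\lesssim\|f\|_a$ for all $k$ and $a$.
\end{lemma}

\begin{proof}
Let $x\in X$ with $\mu^\xi(x)>0$ for some $\xi$. The flow $\Phi_t$ of $J\xi$ is holomorphic and decreases $\rho$ near $x$. For a small fixed $t>0$, the function $f\circ\Phi_t$ extends $f$ to a neighborhood of $x$. At $x\in\widetilde X$ the Levi form has a negative eigenvalue, and Levi's extension theorem applies. In both cases the neighborhood does not depend on $f$, and the extension is bounded by the maximum of $|f|$ on a fixed compact subset of $M$.
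\end{proof}

Put $\mathcal W^a=W^a(\oM)$ for $a\ge0$ and $\mathcal W^a=W^{-a}(\oM)^*$ for $a<0$. Restriction to $M$ maps $\mathcal W^a$ continuously into $W^a(\oM)$.

\begin{proposition}\label{p-N}
There is an operator $\cS$ from $(0,1)$-forms to functions, bounded on $\mathcal W^a$ for every $a\in\R$, such that
\begin{equation}\label{e-Kohn}
B_Gv=v-\cS\db v\quad\text{for all invariant }v\in L^2(M)\text{ with }\db v\in L^2.
\end{equation}
\end{proposition}

\begin{proof}
We follow \cite[Section 3]{HHLS}, adding a Casimir term as in \cite{MZ}. Let $(\xi_j)$ be an orthonormal basis of $\fg$. On $\mathcal D=\Omega^{0,1}(\oM)\cap\operatorname{Dom}\db^*$ consider the invariant form
\[
\mathcal Q(u,u)=\|\db u\|^2+\|\db^*u\|^2+\sum_j\|\mathcal L_{\xi_j}u\|^2+\|u\|^2.
\]
We claim that $\|u\|_{1/2}^2\lesssim\mathcal Q(u,u)$. The claim is local, and clear in the interior. Near $\hX\cup\widetilde X$ condition $Z(1)$ holds and gives the claim~\cite{FK}.

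Near any other boundary point choose $\xi$ with $\mu^\xi\ne0$, and a frame $L_1,\dots,L_n$ of $T^{1,0}M'$ with $L_j\rho=0$ for $j<n$. The Morrey--Kohn--H\"ormander identity and the trace inequality give
\[
\sum_j\|\overline L_ju\|^2\lesssim\mathcal Q(u,u)+\|u\|\,\|u\|_1.
\]
Integration by parts gives the same bound for $\|L_ju\|^2$ with $j<n$. These $2n-1$ fields and $\xi$ span $\C TM'$. Hence $\|u\|_1^2\lesssim\mathcal Q(u,u)$ for $u$ supported near this point, and the claim is proved.

By the Kohn--Nirenberg theorem~\cite{KoN}, the solution of $\mathcal Q(u,\cdot)=(\alpha\,|\,\cdot)$ satisfies $\|u\|_{k+1}\lesssim\|\alpha\|_k$ for $k\in\mathbb N_0$. If $\alpha$ is invariant, so is $u$. Then $u=(\Box^{(1)}+1)^{-1}\alpha$, because $\mathcal D$ is dense in $\operatorname{Dom}\db\cap\operatorname{Dom}\db^*$ for the graph norm. So $\Box^{(1)}$ has compact resolvent on invariant forms, and its partial inverse $N_G$ maps $W^k$ to $W^{k+1}$.

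Put $\cS=\db^*N_G\Pi$. Then \eqref{e-Kohn} is Kohn's formula. Both $\cS$ and its $L^2$ adjoint, which equals $N_G\db\Pi$ on $W^1$, are bounded on each $W^k$. Interpolation and duality complete the proof.
\end{proof}

\begin{lemma}\label{l-dense}
$H^0(\oM)^G_\infty$ is dense in $H^0(\oM)^G_a$ for every $a\in\R$.
\end{lemma}

\begin{proof}
Take an invariant partition of unity $\chi_0,\dots,\chi_k$ on $\oM$ such that $\chi_0$ vanishes near $\hX$ and, for $i\ge1$, a field $\Xi$ of Lemma~\ref{l-peak} is defined near $\supp\chi_i$. Let $\Phi^i_t$ be its flow, which points into $M$, and let $\Phi^0_t$ be the identity. For $f\in H^0(\oM)^G_a$ and small $t>0$ put $f_t=\sum\chi_i\,f\circ\Phi^i_t$. This function is invariant and smooth on $\oM$, and $f_t\to f$ in $W^a(\oM)$ as $t\to0$. Moreover
\[
\db f_t=\sum_{i,j}\big(f\circ\Phi^i_t-f\circ\Phi^j_t\big)\chi_j\,\db\chi_i .
\]
The differences are holomorphic and tend to zero in $W^a$ near the supports. So $\db f_t\to0$ in $\mathcal W^a$; for $a<0$ we use the local form of \eqref{e-S2}. By Proposition~\ref{p-N}, the smooth functions $B_Gf_t$ tend to $f$.
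\end{proof}

\begin{lemma}\label{l-many}
For each $p\in\hX$ there is an infinite dimensional space of bounded functions in $\cO(M)^G$, no nonzero element of which is smooth up to $p$.
\end{lemma}

\begin{proof}
By \eqref{e-peak}, $\re\phi_p<0$ on $\oM\setminus Gp$ near $Gp$, and $\phi_p$ vanishes to exactly first order along the normal at $p$. Let $\chi$ be an invariant cutoff equal to $1$ near $Gp$. A nonzero finite sum $v=\chi\sum_{j\ge2}c_j(-\phi_p)^{1/j}$ is bounded and not Lipschitz at $p$, while $\db v$ is smooth on $\oM$. By \eqref{e-Kohn}, $B_Gv-v$ is smooth on $\oM$.
\end{proof}

\section{$G$-invariant Bergman kernel estimates}

\begin{proof}[Proof of Theorem~\ref{t-kernel}]
(i) By Proposition~\ref{p-N}, $B_G$ maps $W^{k+1}(\oM)$ to $W^k(\oM)$. By duality it maps $\mathcal W^{-k}$ to $H^0(\oM)^G_{-k-1}$. Lemma~\ref{l-away} shows that $\tau B_G$ maps every $\mathcal W^{-k}$ continuously to $C^\infty(\oM)$. So this operator and its adjoint have smooth kernels.

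(ii) We localize as in \cite{Fef}. Let $\vartheta\ge0$ be smooth and convex, and let it vanish exactly on $(-\infty,c]$, with $c>0$ small. For almost every large $C$ the inequality $\rho+C\vartheta(\psi_p)<0$ defines, near $Gp$, an invariant, smoothly bounded, strongly pseudoconvex open set $\Omega\subset M$. It coincides with $M$ in a neighborhood of $Gp$.

Let $K=B_\Omega\Pi$, where $B_\Omega$ is the Bergman projection of $\Omega$. By \cite{BS,Hs}, the kernel of $K$ is the double integral in (ii) up to a smooth function, and it is smooth on $\overline\Omega\times\overline\Omega$ where $Gz\ne Gw$. Take invariant cutoffs $\chi,\chi_1$ supported where $\Omega$ and $M$ coincide, with $\chi=1$ near $Gp$ and $\chi_1=1$ near $\supp\chi$. The operator
\[
(I-B_G)\chi_1K\chi=\cS(\db\chi_1)K\chi
\]
is smoothing, so its adjoint gives $\chi K\chi_1B_G\equiv\chi K\chi_1$. By \eqref{e-S2} on $\Omega$ and the mapping property in (i), $\chi K(1-\chi_1)B_G$ is smoothing too. Since $K$ reproduces invariant holomorphic functions, $\chi B_G=\chi KB_G\equiv\chi K\chi_1$.

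(iii) A ball of radius $2\sqrt{Lt}$ is covered by $O(L^n)$ balls of diameter $\sqrt t$. By invariance of Haar measure,
\begin{equation}\label{e-doub}
\big|\{g;\ \dist(gz,w)^2\le Lt\}\big|\le\fv(w,4Lt)\lesssim L^n\fv(w,t),\qquad L\ge1.
\end{equation}
In particular $\fv(w,t)\gtrsim t^n$. Away from $\hX$ both sides of (iii) are comparable to $1$, by (i) and because constants are invariant. Near $\hX$, Proposition~\ref{p-descent} gives $B_G(z,z)=B_G(z^*,z^*)$, $r(z^*)\asymp t(z)$ and $\dist(z,z^*)^2\lesssim t(z)$. So by \eqref{e-doub} it suffices to treat $q\in Z^+$ with $t=r(q)$ small.

For $f\in H^0(\oM)^G_0$, the mean value inequality and averaging over $G$ give
\[
|f(q)|^2\lesssim t^{-n-1}\int_M|f(z)|^2\,\big|\{g;\ gz\in P(q,ct)\}\big|\lesssim t^{-n-1}\fv(q,t)\|f\|_0^2 .
\]
This is the upper bound.

For the lower bound take $u',q'$ from Lemma~\ref{l-geom}(b), with $u=\sqrt t$ and a small $\eps$ to be fixed. Put $t'=u'^2$ and $\fv=\fv(q,t')$. In holomorphic coordinates $\zeta=z-q$ let
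\[
\Phi(z)=t'-\sum\rho_j(q)\zeta_j-\tfrac12\sum\rho_{jk}(q)\zeta_j\zeta_k .
\]
Let $\alpha(z,w)$ be the integral of $\omega_0$ over the short geodesic from $z$ to $w$. On a neighborhood of $q$ in $\oM$ of fixed size, Taylor's formula gives
\[
\re\Phi\gtrsim t'+|\zeta|^2,\qquad|\Phi|\asymp t'+\varrho(q,\cdot),\qquad\im\Phi=-\tfrac12\alpha(q,\cdot)+O(|\zeta|^3).
\]
Let $f=\Pi(\chi\Phi^{-n-2})$, where $\chi\ge0$ is a cutoff of fixed size equal to $1$ near $q$. Dyadic summation and \eqref{e-doub} give $\|f\|_{L^1(M)}\lesssim t'^{-1}$ and $\sup_M|f|\lesssim t'^{-n-2}\fv$. They also show that the $g$ with $\dist(gq,q)>u'/(2\eps)$ contribute $O(\eps^4t'^{-n-2}\fv)$ to $f(q)$. These constants do not depend on $\eps$.

For any other $g$ we have $gq'=\exp(\xi)q'$ with $|\xi|\le\eps$. The form $\omega_0$ vanishes along the arc $\exp(s\xi)q'$, $0\le s\le1$, since $\mu=0$ there. The acceleration of the arc is $O(\eps)$ times its speed, so the arc and its chord bound an area $O(\eps\dist(q',gq')^2)$. Also $\alpha(gq',gq)=-\alpha(q,q')$. Stokes' formula for this region and for the quadrilateral $q,q',gq',gq$ yields
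\[
|\alpha(q,gq)|\lesssim\eps\big(t'+\dist(q,gq)^2\big).
\]
Hence $\arg\Phi(gq)=O(\eps)$ when $t$ is small. Fixing $\eps$ small enough, we obtain $\re f(q)\gtrsim t'^{-n-2}\fv\gtrsim t'^{-2}$. The forms $\db f$ are bounded in $C^\infty(\oM)$, so $B_Gf-f=O(1)$ by \eqref{e-Kohn}. Therefore
\[
B_G(q,q)\ge\frac{|B_Gf(q)|^2}{\|f\|_{L^1}\sup|f|}\gtrsim t'^{-n-1}\fv\asymp t^{-n-1}\fv(q,t).\qedhere
\]
\end{proof}

\section{Extension from the reduced space}

From now on $\dim_\R\hX_G\ge3$. Equivalently, some component of $Q$ has complex dimension at least two.

\begin{proposition}\label{p-lift}
The space $\hX_G$ is connected, and the restriction map $\cO(M)^G\to\cO(Q^+)$ is bijective.
\end{proposition}

\begin{proof}
Let $Q_1=(\hX_1/G)\times(0,b)$ be a component of $Q^+$ of dimension at least two. Let $\mathcal B$ be the Banach algebra of bounded holomorphic functions on $Q_1$. Restriction of $\cO(M)^G$ to any nonempty open subset of $Q_1$ is injective, by the first consequence of Proposition~\ref{p-descent}. So the bounded elements of $\cO(M)^G$ form a subalgebra $\mathcal A\subset\mathcal B$.

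We first show that
\begin{equation}\label{e-max}
\|h\|_{\mathcal B}=\limsup_{r\to0}|h|,\qquad h\in\mathcal B.
\end{equation}
Let $h$ be nonconstant and $0<b_1<b_2<b$. The maximum of $|h|$ on $\{b_1\le r\le b_2\}$ is not attained in the interior. Suppose that it is attained at $[q]$ with $r(q)=b_2$. The analytic set $\{\phi_q=0\}\subset Q_1$ has positive dimension at $[q]$, and by \eqref{e-peak} it lies in $\{r<b_2\}\cup\{[q]\}$. Then $h$ is constant on this set near $[q]$, and the maximum is attained in the interior after all. So it is attained on $\{r=b_1\}$, which proves \eqref{e-max}.

Let $\chi$ be an invariant cutoff, equal to $1$ near $\hX_1$ and supported close to it. By \eqref{e-pi}, $\pi$ maps $M\cap\supp\chi$ into $Q_1$, and it maps $\oM\cap\supp d\chi$ into a compact subset of $Q_1$. For $h\in\mathcal B$ put
\[
Eh=B_G(\chi\,\pi^*h)=\chi\,\pi^*h-\cS(\pi^*h\,\db\chi).
\]
The last term is a bounded operator from $\mathcal B$ to every $C^k(\oM)$. Thus $Eh\in\mathcal A$, and by \eqref{e-max}
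\[
\|h-Eh\|_{\mathcal B}=\max_{\hX_1}|\cS(\pi^*h\,\db\chi)|.
\]
By the Arzel\`a--Ascoli theorem, $I-E$ is compact on $\mathcal B$. Hence $E\mathcal B$ has finite codimension in $\mathcal B$, and so does $\mathcal A$. The elements of $E\mathcal B$ are smooth up to $X\setminus\hX_1$. Lemma~\ref{l-many} therefore forces $\hX=\hX_1$, so $\hX_G$ is connected and $Q_1=Q^+$.

We now use the conductor, following \cite{HHMM}. The algebra $\mathcal A$ is infinite dimensional and acts on the finite dimensional space $\mathcal B/\mathcal A$. So there is $0\ne f_0\in\mathcal A$ with $f_0\mathcal B\subset\mathcal A$. Given $h\in\mathcal B$, put $f_j=f_0h^j\in\mathcal A$. The identity $f_jf_0^{j-1}=f_1^j$ holds on $Q^+$, hence on $M$. Thus the meromorphic function $f=f_1/f_0$ has the property that $f_0f^j$ is holomorphic for all $j$. The local rings of $M$ are factorial, so $f$ is holomorphic. It is invariant and restricts to $h$.

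Finally let $h\in\cO(Q^+)$ be arbitrary. For small $t>0$ the domain $\{\rho<-t\}$ is connected and satisfies Assumption~\ref{ass}, and $h$ is bounded on a thin reduced collar of it. So $h$ lifts to each of these domains. The lifts agree by uniqueness.
\end{proof}

The next result extends Lewy's theorem across the singular strata. We push the boundary current forward to $\C^m$, in the manner of Harvey and Lawson~\cite{HaL}.

\begin{proposition}\label{p-lewy}
Let $h\in H^0_b(\hX_G)_\infty$. For small $b$ there is a bounded $u\in\cO(Q^+)$ such that $u(x,r)\to h(x)$ as $r\to0$, for $\nu$-almost every $x\in\hX$.
\end{proposition}

\begin{proof}
Let $m=\dim_\C Q\ge2$ and $S=\hX_G\setminus\Sigma$. Then $S$ is a strongly pseudoconvex hypersurface in $Q\setminus\Sigma$. It has finite volume, by Lemma~\ref{l-geom}(a) and the product structure of $Q$.

Fix $p\in\hX$. The function $\phi_p$ is nonconstant on the irreducible germ $(Q,[p])$. So it is the first component of a branched covering $F:O\to\mathbb D$, of some degree $e$, from a neighborhood of $[p]$ onto a polydisc in $\C^m$. Choose $\psi\in\cO(O)$ which separates the points of a generic fiber. After shrinking, there is $0\not\equiv\Delta\in\cO(\mathbb D)$ vanishing on $F(\Sigma\cap O)$ such that, over $\{\Delta\ne0\}$, the covering is unbranched and $\psi$ separates each fiber. Let $A=\{\Delta\circ F=0\}$ and $O_\eps=O\cap\{\re\phi_p>-\eps\}$. By \eqref{e-peak} we have $O_\eps\cap\{r\ge0\}\Subset O$ for small $\eps$, and $\re\phi_p\le0$ on this set.

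Write $[S]^{0,1}=\db\mathbf 1_{\{r>0\}}$ on $Q\setminus\Sigma$. On the half-space $\{\re w_1>-\eps\}\subset\C^m$ consider the $(0,1)$-currents
\[
T_j=\Delta\,F_*\big(\psi^jh\,[S]^{0,1}\big),\qquad0\le j<e.
\]
They have bounded support, contained in $\{\re w_1\le0\}$. Their coefficients are measures of mass $O(\sup|h|)$, since $dF$ is bounded for the reduced metric. They are $\db$-closed where $\Delta\ne0$, because $h$ is CR.

They are in fact closed everywhere. Let $\vartheta$ be smooth on $\C$, zero near $0$ and equal to $1$ outside the unit disc. Then $\vartheta(\Delta/t)T_j\to T_j$ as $t\to0$. The forms $\Delta\,\db\vartheta(\Delta/t)$ are uniformly bounded and supported in $\{0<|\Delta|\le t\}$. So $\db(\vartheta(\Delta/t)T_j)\to0$ by dominated convergence.

Let $U_j$ be the convolution, in the variable $w_m$, of $1/(\pi w_m)$ with the $d\overline w_m$-coefficient of $T_j$. Then $\db U_j=T_j$, and $U_j$ is a measure of local mass $O(\sup|h|)$. Since $m\ge2$, it vanishes for $\re w_1>0$. The Vandermonde system
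\[
\Delta\,F_*(\psi^ju)=U_j,\qquad0\le j<e,
\]
defines a distribution $u$ on $O_\eps\setminus A$. It satisfies $\db u=h[S]^{0,1}$, and $u=0$ where $\re\phi_p>0$.

Choose a connected neighborhood $S_0$ of $[p]$ in $\hX_G$ and $b>0$ with $S_0\times(-b,b)\subset O_\eps$. The sets
\[
O^-=(S_0\times(-b,0))\setminus A,\qquad O^+=(S_0\times(0,b))\setminus A
\]
are connected, since $Q$ is normal, and $u$ is holomorphic on both. As $\phi_p$ is an open map, $O^-$ contains points with $\re\phi_p>0$. Hence $u=0$ on $O^-$. Near a point of $S_0\setminus A$, Lewy's theorem extends $h$ to a holomorphic function $h^+$ on the side $r>0$, smooth up to $S$. Then $u-\mathbf 1_{\{r>0\}}h^+$ is holomorphic and vanishes for $r<0$, so $u=h^+$ for $r>0$.

The same construction applied to $h^k$ therefore gives $u^k$ on $O^+$. The mass bound and the mean value property yield $|u(x)|^k\le C_x\sup|h|^k$ for all $k$ and $x\in O^+$. So $|u|\le\sup|h|$, and by normality $u$ extends holomorphically to $S_0\times(0,b)$. These local extensions agree on overlaps, since they agree with the Lewy extensions. The preimage of $S_0\cap A$ in $\hX$ is $\nu$-null by Lemma~\ref{l-geom}(a), which finishes the proof.
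\end{proof}

\section{Sobolev estimates and reduction to the boundary}

Throughout this section
\[
a=s+\tfrac\kappa4+\tfrac12,\qquad\text{so that}\qquad2(j-a)+\tfrac\kappa2=2(j-s)-1,
\]
and $l$ is an integer with $l>\max(a+1,0)$.

\subsection{Estimates in the collar}
By Lemma~\ref{l-geom}(a), the Hausdorff measure $\nu'$ of the set $Y'$ in \eqref{e-box} gives mass comparable to $t^{2n-2-\kappa}$ to small balls of radius $t$ centered on $Y'$. For fixed $y$, the slice of $P(q,t)$ in the $(\theta,r)$-plane has area $O(t^2)$. This area is comparable to $t^2$ if $|y-y(q)|\le c\sqrt t$, and the slice is empty if $|y-y(q)|\ge\sqrt t$. Hence
\begin{equation}\label{e-vol}
\lambda(Z\cap P(q,t))\asymp t^{n+1-\kappa/2},\qquad q\in Z^+,\ t\text{ small}.
\end{equation}

For holomorphic $f$ let $\cM_jf(z)$ be the supremum of $|\nabla^{\le j}f|$ on $P(z,c_0r(z))$, where $c_0$ is a small constant. The mean value inequality on polydiscs, Fubini's theorem, \eqref{e-vol} and \eqref{e-S1} give, for $j>a$,
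\begin{equation}\label{e-car}
\int_{O\cap M}(\cM_jf)^2r^{2(j-a)}+\int_{Z^+}(\cM_jf)^2r^{2(j-s)-1}d\lambda\lesssim\|f\|_a^2,
\end{equation}
where $O$ is a small neighborhood of $\hX$. For invariant functions there is a converse, based on the following lemma.

\begin{lemma}\label{l-mean}
Let $q\in Z^+$, let $t$ be small, and let $f$ be holomorphic and $\fg$-invariant on $P(q,t)$. Then
\[
|f(q)|^2\lesssim t^{-(n+1-\kappa/2)}\int_{Z\cap P(q,t)}|f|^2d\lambda .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{p-descent} there is a constant $A$ such that, for $w\in Z$,
\begin{equation}\label{e-sup}
\sup_{P(w,u)}|f|\le\sup_{Z\cap P(w,Au)}|f|
\end{equation}
whenever $f$ is defined on $P(w,Au)$. We combine this with the classical point selection argument. Put $u_j=\eps^{j+1}t$ and $K^2=\eps^{-(n+1-\kappa/2)}$. Starting with $q_0=q$, choose $q_{j+1}\in Z\cap P(q_j,Au_j)$ with $|f(q_{j+1})|>K|f(q_j)|$ for as long as this is possible. If $\eps$ is a sufficiently small constant, the quasi-triangle inequality keeps all these balls inside $P(q,t/2)$. There $f$ is bounded, so the process stops at some $j$.

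By \eqref{e-sup}, $|f|\le K|f(q_j)|$ on $P(q_j,u_j)$. Cauchy's estimates give $|f|\ge|f(q_j)|/2$ on $P(q_j,cu_j)$, where $c$ depends only on $K$. By \eqref{e-vol},
\[
\int_{Z\cap P(q,t)}|f|^2d\lambda\gtrsim K^{2j}|f(q)|^2u_j^{\,n+1-\kappa/2}=|f(q)|^2(\eps t)^{n+1-\kappa/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-rev}
Let $\beta\ge0$. Every neighborhood $O$ of $p\in\hX$ contains a neighborhood $O'$ of $p$ such that all $\fg$-invariant $f\in\cO(O\cap M)$ satisfy
\[
\int_{O'\cap M}|f|^2r^\beta\lesssim\int_{O\cap Z^+}|f|^2r^{\beta+\kappa/2}d\lambda .
\]
\end{lemma}

\begin{proof}
For $z\in O'\cap M$ the path of Proposition~\ref{p-descent} stays in $O\cap M$. By Lemma~\ref{l-mean},
\[
|f(z)|^2=|f(z^*)|^2\lesssim\int_{Z\cap P(z^*,c_0r(z^*))}|f(w)|^2r(w)^{-(n+1-\kappa/2)}d\lambda(w).
\]
For these $w$ we have $\delta(z)^2\lesssim r(z^*)\asymp r(w)$ by \eqref{e-drop}, and so $z\in P(w,Cr(w))$. The integral of $r^\beta$ over $P(w,Cr(w))\cap M$ is $O(r(w)^{n+1+\beta})$. Now apply Fubini's theorem.
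\end{proof}

\begin{proposition}\label{p-int}
For $f\in\cO(M)^G$ we have
\begin{equation}\label{e-int}
\|f\|_a^2\lesssim\int_{Z^+}|\partial_r^lf|^2r^{2(l-s)-1}d\lambda+\|f\|_{a-1/2}^2 .
\end{equation}
In particular the left side is finite if the right side is.
\end{proposition}

\begin{proof}
Near $p\in\hX$ complete the field $\Xi$ of Lemma~\ref{l-peak} to a frame of $T^{1,0}M'$ by fields $L_j$ with $L_j\rho=0$. For holomorphic $v$, Cauchy's estimates give $|L_jv|\lesssim r^{-1/2}\cM_0v$. Consequently
\[
|\nabla^{\le l}f|\lesssim|\Xi^lf|+r^{-1/2}\cM_{l-1}f,\qquad|\Xi^lf|\lesssim|\partial_r^lf|+r^{-1/2}\cM_{l-1}f .
\]
The function $\Xi^lf$ is holomorphic and invariant. Apply Lemma~\ref{l-rev} to it with $\beta=2(l-a)$. By \eqref{e-car}, with $j=l-1$ and $a-\frac12$ in place of $a$, both error terms contribute $O(\|f\|^2_{a-1/2})$. This bounds the integral in \eqref{e-S1} near $\hX$. Lemma~\ref{l-away} bounds the rest.
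\end{proof}

\subsection{Boundary values}
Let $\|\cdot\|_{s,\hX}$ be the norm of $W^s(\hX)$.

\begin{proposition}\label{p-bd}
For $s\in\R$ and $f\in H^0(\oM)^G_\infty$ we have
\begin{equation}\label{e-bd}
\|f\|_{s,\hX}\lesssim\|f\|_a\lesssim\|f\|_{s,\hX}+\|f\|_{a-1/2}.
\end{equation}
Moreover, let $f\in\cO(M)^G$ be bounded, and suppose that $f(x,r)\to h(x)$ as $r\to0$ for $\nu$-almost every $x$, where $h\in C^\infty(\hX)$. Then $f\in C^\infty(\oM)$.
\end{proposition}

\begin{proof}
We work in finitely many charts \eqref{e-box}. In each we take cutoffs $\chi,\chi_1$ on $X$ with $\chi_1=1$ on $\supp\chi$, so that the interiors of the sets $\{\chi=1\}$ cover $\hX$. A hat denotes the Fourier transform in $\theta$, and
\[
|v|_s^2=\int_{Y'}\int_\R\langle\tau\rangle^{2s}|\hat v(y,\tau)|^2d\tau\,d\nu'(y).
\]
We have $d\nu=m_0\,d\nu'd\theta$, where $m_0^2$ is the Gram determinant of the metric on $T_yY'\oplus\R\partial_\theta$. Thus $m_0\asymp1$, and all $\theta$-derivatives of $m_0$ are bounded uniformly in $y$.

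\emph{Step 1: comparison with $|\cdot|_s$.} Let $f$ be smooth on $\oM$ and $u=\chi f|_X$. Extend $\chi$, and the parametrization of $X$ by $(y,\theta)$, almost analytically in $\theta+it$. Call the extensions $\tilde\chi$ and $\Theta$, with $\tilde\chi$ supported in a thin strip. Since $JT=\partial_r$, the point $\Theta(y,\theta,t)$ differs by $O(t^2)$ from the point with collar coordinates $(y,\theta,t)$. Put $F=\tilde\chi\cdot f\circ\Theta$ for $0\le t\le1$.

Each derivative of $f$ is bounded by $\|f\|_{a-1}$ times a negative power of $r$. Hence every derivative of $E=(\partial_t-i\partial_\theta)F$ is $O(\|f\|_{a-1})$. We integrate $(\partial_t+\tau)\hat F=\hat E$ from $t=0$ if $\tau\ge0$, and from $t=1$, where $F=0$, if $\tau<0$. For all $\alpha$ and $N$ this gives
\begin{equation}\label{e-ode}
\partial_y^\alpha\hat F(y,\tau,t)=e^{-t|\tau|}\partial_y^\alpha\hat u(y,\tau)+O\big(\langle\tau\rangle^{-N}\|f\|_{a-1}\big).
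\end{equation}
Taking $t=1$ shows that $\partial_y^\alpha\hat u=O(\|f\|_{a-1})$ for bounded $\tau$. For $|\tau|\ge1$ we have $\int_0^1\tau^{2l}e^{-2t|\tau|}t^{2(l-s)-1}dt\asymp|\tau|^{2s}$. By Plancherel's formula,
\[
|u|_s^2+\|f\|^2_{a-1}\asymp\int_{Y'}\iint|\partial_\theta^lF|^2t^{2(l-s)-1}d\theta\,dt\,d\nu'+\|f\|^2_{a-1}.
\]
Evaluating $f$ at the collar point $(y,\theta,t)$, we have $|\partial_\theta^lF|\lesssim\cM_lf$. Where $\tilde\chi=1$, Cauchy's estimates also give $|\partial_r^lf|\lesssim|\partial_\theta^lF|+\cM_{l-1}f$. Therefore \eqref{e-car} and \eqref{e-int} yield, for all $s\in\R$,
\begin{equation}\label{e-part}
|u|_s\lesssim\|f\|_a\lesssim\sum_{\text{charts}}|u|_s+\|f\|_{a-1/2}.
\end{equation}

Now let $f$ and $h$ be as in the last assertion. Since $|\nabla f|\lesssim r^{-1}$, we have $F\to u:=\chi h$ boundedly and almost everywhere on $\hX$ as $t\to0$. So \eqref{e-ode} holds with $\alpha=0$ for $\nu'$-almost every $y$, and the second inequality in \eqref{e-part} remains valid. All $|u|_s$ are finite. Starting from $f\in L^2(M)$ we gain half a derivative at a time, and so $f\in C^\infty(\oM)$.

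\emph{Step 2: a trace inequality.} We claim that
\begin{equation}\label{e-trace}
|\chi_1g|_\sigma\lesssim\|g\|_{\sigma,\hX},\qquad\sigma\ge0.
\end{equation}
This is clear for $\sigma=0$, so let $\sigma>0$. If $v(y)$ has spectrum in a ball of radius $R\ge1$, write it as a convolution at scale $1/R$. The upper bound for $\nu'$ then gives $\|v\|_{L^2(\nu')}\lesssim R^{\kappa/2}\|v\|_{L^2}$. For general $v$ and $\Lambda\ge1$, summation over $R=2^j\Lambda$ gives
\[
\Lambda^\sigma\|v\|_{L^2(\nu')}\lesssim\|(\Lambda+|D_y|)^{\sigma+\kappa/2}v\|_{L^2}.
\]
Apply this to the $\theta$-Fourier transform of $\chi_1$ times an extension of $g$, with $\Lambda=\langle\tau\rangle$, and integrate in $\tau$. This proves \eqref{e-trace}.

\emph{Step 3: an extension inequality.} For smooth $f$ we claim that
\begin{equation}\label{e-ext}
\|\chi_1\langle D_\theta\rangle^\sigma u\|_{s-\sigma,\hX}\lesssim\|f\|_a,\qquad\sigma<s.
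\end{equation}
Let $u=\sum_{k\ge0}u_k$ be the dyadic decomposition in $\tau$. Choose $\eta_k(y)$ equal to $1$ on $Y'$ and supported in its $c2^{-k}$-neighborhood $Y'_k$, with $|\partial^\alpha\eta_k|\lesssim2^{k|\alpha|}$. The series $\tilde u=\sum\eta_k\langle D_\theta\rangle^\sigma u_k$ converges uniformly and equals $\langle D_\theta\rangle^\sigma u$ on $Y'\times\R$. Its terms have almost disjoint $\tau$-spectra. With $\beta=s-\sigma+\kappa/2$ and an integer $j_0\ge\beta$ we get
\[
\|\tilde u\|_{W^\beta}^2\lesssim\sum_k\sum_{|\alpha|\le j_0}2^{k(2s+\kappa-2|\alpha|)}\|\partial_y^\alpha u_k\|^2_{L^2(Y'_k\times\R)}.
\]
The terms with bounded $k$ are $O(\|f\|^2_{a-1})$. For the others, \eqref{e-ode} gives
\[
\|\partial_y^\alpha u_k(y,\cdot)\|^2_{L^2}\lesssim\int_{2^{-k-1}}^{2^{-k}}\|\partial_y^\alpha\partial_\theta^lF(y,\cdot,t)\|^2_{L^2}\,t^{2l-1}dt+2^{-kN}\|f\|^2_{a-1}.
\]
If $c$ is small, then $|\partial_y^\alpha\partial_\theta^lF(y,\theta,t)|\lesssim\cM_{l+|\alpha|}f(y',\theta,t)$ for all $y'\in Y'$ with $|y-y'|\le2c2^{-k}$. We average over these $y'$ with respect to $\nu'$ and integrate over $y\in Y'_k$. By the lower bound for $\nu'$, this produces the factor $2^{-k\kappa}$. Hence
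\[
\|\tilde u\|_{W^\beta}^2\lesssim\sum_{j=l}^{l+j_0}\int_{Z^+}(\cM_jf)^2r^{2(j-s)-1}d\lambda+\|f\|^2_{a-1},
\]
and \eqref{e-ext} follows from \eqref{e-car}.

\emph{Step 4: proof of \eqref{e-bd}.} For $s>0$ the first inequality is \eqref{e-ext} with $\sigma=0$. For $s\le0$ it follows by duality from \eqref{e-part} and \eqref{e-trace}, since
\[
\Big|\int u\overline g\,d\nu\Big|\lesssim|u|_s\,|m_0\chi_1g|_{-s}\lesssim\|f\|_a\|g\|_{-s,\hX}.
\]
For $s\ge0$ the second inequality follows from \eqref{e-part} and \eqref{e-trace}. For $s<0$ take $g=\chi_1\langle D_\theta\rangle^{2s}u$. By \eqref{e-ext} with $\sigma=2s$, we have $\|g\|_{-s,\hX}\lesssim\|f\|_a$. G\aa rding's inequality in the variable $\theta$, which is uniform in $y$, gives
\[
|u|_s^2\lesssim\Big|\int u\overline g\,d\nu\Big|+|u|^2_{s-1/2}\lesssim\|f\|_{s,\hX}\|f\|_a+\|f\|^2_{a-1/2}.
\]
Insert this in \eqref{e-part} and absorb $\|f\|_a$.
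\end{proof}

\section{The proofs of Theorem~\ref{t-main}, Theorem~\ref{t-int} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Connectedness was shown in Proposition~\ref{p-lift}. The restriction of $f\in H^0(\oM)^G_\infty$ is CR, since it is the boundary value of a holomorphic function on $Q^+$. Conversely, let $h\in H^0_b(\hX_G)_\infty$. Propositions~\ref{p-lewy} and~\ref{p-lift} give $f\in\cO(M)^G$ which is bounded on $Z^+$ and has the boundary values $h$ almost everywhere. By Proposition~\ref{p-descent} and Lemma~\ref{l-away}, $f$ is bounded on $M$. By Proposition~\ref{p-bd}, it is smooth on $\oM$. So $\tilde\sigma_G$ is onto.

By Lemma~\ref{l-dense}, $\tilde\sigma_G$ extends to $H^0(\oM)^G_a$, and \eqref{e-bd} holds there. Rellich's lemma shows that the extension has closed range and finite dimensional kernel. The range is thus the closure of $H^0_b(\hX_G)_\infty$ in $W^s(\hX)$, which is $H^0_b(\hX_G)_{a-\kappa/4-1/2}$.

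By Lemmas~\ref{l-dense} and~\ref{l-many} there is a nonconstant $\varphi\in H^0(\oM)^G_\infty$. Multiplication by $\varphi$ preserves the kernel. For $f\ne0$ the functions $\varphi^jf$ are linearly independent, so the kernel is zero. The inverse is bounded by the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-int}]
Let $h\in\cO(M_G)$. By Proposition~\ref{p-lift}, a unique $f\in\cO(M)^G$ agrees with $h$ on $Z^+$, and hence near $Z^+$. The set of points of $M_G$ at which the germs of $f$ and $h$ agree is open and closed. So $\sigma_Gf=h$, and $\sigma_G$ is bijective.

By \eqref{e-car}, $\|h\|_{a-\kappa/4,M_G}\lesssim\|f\|_a$. Conversely, suppose that $\|h\|_{a-\kappa/4,M_G}<\infty$. The term $j=0$ in \eqref{e-MG}, Lemmas~\ref{l-rev} and~\ref{l-away}, and \eqref{e-S1} give $f\in W^{a-l}(\oM)$. We apply \eqref{e-int} with the same $l$ at the orders $a-l+\frac12,\dots,a$, and obtain $f\in W^a(\oM)$ with
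\[
\|f\|_a\lesssim\|h\|_{a-\kappa/4,M_G}+\|f\|_{a-1/2}.
\]
The last term can be dropped, by Rellich's lemma and the injectivity of restriction to $Z^+$.
\end{proof}

\begin{remark}\label{r-smooth}
We check that our spaces are those of \cite{HHLS} when $G$ acts freely on $\hX$. Then $Q^+$ is a complex manifold with smooth boundary. By \eqref{e-S1} and \eqref{e-car},
\[
\|\sigma_Gf\|_{a-d/4,M_G}\lesssim\|\sigma_Gf\|_{W^{a-d/4}(Q^+)}\lesssim\|f\|_a,
\]
so the three norms are equivalent by Theorem~\ref{t-int}.

A CR distribution in $W^s(\hX_G)$ is, for small $b$, the boundary value of a holomorphic function in $W^{s+1/2}(Q^+)$. This is Lewy's theorem for distributions combined with elliptic boundary regularity. By Proposition~\ref{p-lift} and Theorem~\ref{t-int}, this function is the restriction of some $f\in H^0(\oM)^G_a$. Approximating $f$ by Lemma~\ref{l-dense}, we see that the distribution lies in $H^0_b(\hX_G)_s$ as we defined it.

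In the setting of \cite[Theorem 1.4]{HHLS}, the whole of $(\mu^{-1}(0)\cap M)/G$ is a complex manifold and $\mu^{-1}(0)$ is a generic submanifold of $M'$. A component other than $M_G$ would be compact or have strongly pseudoconcave boundary. Every $f\in\cO(M)^G$ would be constant on it, and hence on $M$, contrary to Lemma~\ref{l-many}. Finally, by Lemma~\ref{l-away} we may replace $Q^+$ by $M_G$ in the displayed inequalities.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) holds because the isomorphisms of Theorems~\ref{t-main} and~\ref{t-int} commute with $G'$.

For (ii) let $M$ be the unit disc bundle of $L^*$. Then $\hX$ is the circle bundle over $Y$, $\widetilde X=\emptyset$ and $\kappa=\operatorname{codim}Y$. Invariant sections of $L^k$ and sections of $L^k_G$ are the functions of weight $k$, for rotation of the fibers, in $\cO(M)^G$ and $\cO(Q^+)$ respectively. Bijectivity follows from Proposition~\ref{p-lift}. If $f$ corresponds to $u\in H^0(N,L^k)^G$, then \eqref{e-S1} and Cauchy's estimates give $\|f\|_a^2\asymp(k+1)^{2a-1}\int_N|u|^2$. Now apply Theorem~\ref{t-main} at the order $\frac\kappa4+\frac12$.
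\end{proof}

\end{document}
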